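\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
\large \textbf{Thermodynamics and weak cosmic censorship conjecture of charged anti-de Sitter black holes in massive gravity: a sharp criterion with full backreaction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract:} The second law and the weak cosmic censorship conjecture are studied for charged anti-de Sitter black holes in massive gravity. The absorptions are finite and need not be spherical, and their backreaction is included exactly. Both statements hold for all these black holes if and only if the graviton couplings satisfy $c_1\le0$ and $c_2\le0$. In this range, every regular process with matter obeying the null energy condition ends in a black hole of no smaller entropy, even when the pressure changes. When $c_1r_++2c_0c_2>0$ at the horizon, we construct smooth exact solutions in which a graviton wave lowers the mass by any prescribed amount. The accompanying matter obeys the dominant energy condition and can be made arbitrarily dilute. If $c_1>0$ or $c_2>0$, these solutions turn some charged black holes into naked singularities. If both couplings are positive, every charged black hole can be destroyed.

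\section{Introduction}

Gravitational collapse produces singularities, where the field equations stop predicting the future. Penrose's weak cosmic censorship conjecture (WCCC) asserts that event horizons screen them from distant observers \cite{RP}. Its standard test is Wald's Gedanken experiment, in which one tries to drive a black hole to a stationary state without a horizon \cite{RMW}. Hubeny found an apparent counterexample near extremality \cite{VEH}. Sorce and Wald removed it by including second-order effects, for any matter obeying the null energy condition (NEC) \cite{SW}. Their result was extended to higher orders \cite{WJ1} and, with the second law as an input, to all orders \cite{LWL}. Recently, Furugori, Yoshida and Yoshimura excluded overcharged final states by a perturbative trapped-surface argument \cite{FYY}.

In the extended phase space, the cosmological constant defines a pressure $P=-\Lambda/8\pi$ \cite{KRT}. Gwak studied particle absorption in this setting \cite{BG}, and Chen treated scalar particles and fermions falling into the charged anti-de Sitter black holes of massive gravity \cite{DC}. Chen found that the horizon survives, but that the entropy of an extremal black hole decreases. Hu, Ong and Page traced decreases of this kind to the identification of the particle's energy with the change of $M-PV$ \cite{HOP}. Hu, Liu, Kuang and Yue recovered the second law in massive gravity with a spherical shell, and again found no violation of the WCCC \cite{HLKY}. For Einstein gravity with a variable pressure, the test was carried to second order in \cite{WJ2}.

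The tests in \cite{DC,HLKY} are of first order, and their conclusions on the WCCC put no restriction on the graviton couplings. They leave the extra graviton polarizations unexcited. However, the graviton mass term has its own stress tensor. This tensor does not focus radial light rays \cite{HB}, but it need not obey the NEC \cite{CPZ}, and the sign of the effective graviton mass is known to matter for stability \cite{DV,RD,ARS}. In other models of massive gravity, negative energy has been argued to lower the entropy or the mass of black holes \cite{CT,MG}. Quantum negative energy has been considered as a threat to censorship as well \cite{FR,HK}. To our knowledge, no solution that destroys a horizon has been given in the theory used in \cite{DC}, and the couplings for which this is possible have not been determined.

In this paper, we determine them. Let $c_0>0$, $c_1$ and $c_2$ be the constants of the graviton potential, and let $r_+$ be the initial horizon radius. If $c_1\le0$ and $c_2\le0$, every regular absorption of matter obeying the NEC ends in a black hole with radius at least $r_+$. No symmetry is assumed, and the changes of mass, charge and pressure may be large. If $c_1r_++2c_0c_2>0$, there are exact solutions that violate the second law, although their matter obeys the dominant energy condition (DEC). Whenever $c_1>0$ or $c_2>0$, some of these solutions expose the singularity. The first result adapts Hawking's area argument \cite{SWH} and a comparison of the kind used in \cite{MS,FYY}. The main new step is the construction of the solutions. It starts from the high-frequency expansion of Isaacson and Choquet-Bruhat \cite{RI,YCB} and ends with a deformation of the metric that removes the remaining error exactly.

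Section 2 gives the field equations and the black holes. Section 3 treats the absorption of general matter, and section 4 constructs the absorption of a graviton wave. The consequences for thermodynamics and for the WCCC are drawn in sections 5 and 6. Section 7 contains a discussion.

\section{Black holes and graviton stress tensor in the massive gravity}

The four-dimensional action is \cite{DRGT,DV,CHPZ}
\begin{equation}
I=\frac{1}{16\pi}\int d^4x\sqrt{-g}\left[R+16\pi P-F_{\mu\nu}F^{\mu\nu}+\mathcal U\right],\qquad \mathcal U=m^2\sum_{i=1}^4c_iu_i ,
\end{equation}
where $m\neq0$, $u_1=[\mathcal K]$, $u_2=[\mathcal K]^2-[\mathcal K^2]$ and so on, and $\mathcal K^2$ is the product of $g^{-1}$ with the reference metric. The reference metric is $\mathrm{diag}(0,0,c_0^2h_{AB})$, with $h_{AB}$ the metric of the unit sphere. In arbitrary coordinates it reads $c_0^2\,\partial_\mu\phi\cdot\partial_\nu\phi$, where the St\"uckelberg field $\phi$ is a unit vector in $\mathbb R^3$ (see \cite{ABKP} for descriptions of this type).

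The matrix $\mathsf X=g^{\mu\nu}\partial_\mu\phi\otimes\partial_\nu\phi$ acts on the plane orthogonal to $\phi$. For a regular configuration it has two positive eigenvalues $\lambda_1^2$ and $\lambda_2^2$ there. Then $u_3=u_4=0$ and
\begin{equation}
\mathcal U=a(\lambda_1+\lambda_2)+2b\lambda_1\lambda_2,\qquad a=c_0c_1m^2,\qquad b=c_0^2c_2m^2 .
\end{equation}
On the same plane we define
\begin{equation}
\mathsf U=\frac{\partial\mathcal U}{\partial\mathsf X}=\frac a2\mathsf X^{-1/2}+b\lambda_1\lambda_2\mathsf X^{-1},
\label{U}
\end{equation}
whose eigenvalues are $(a+2b\lambda_2)/2\lambda_1$ and $(a+2b\lambda_1)/2\lambda_2$. In the presence of matter with stress tensor $T_{\mu\nu}$ and current $J^\mu$, the field equations are
\begin{align}
&G_{\mu\nu}=8\pi Pg_{\mu\nu}+2F_{\mu\alpha}F_\nu{}^\alpha-\tfrac12g_{\mu\nu}F_{\alpha\beta}F^{\alpha\beta}+\Theta_{\mu\nu}+8\pi T_{\mu\nu},\label{ein}\\
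&dF=0,\qquad \nabla_\nu F^{\mu\nu}=4\pi J^\mu,\label{max}\\
&\mathcal E\equiv\Pi\,\nabla_\mu\!\left(\mathsf U\nabla^\mu\phi\right)=0 .\label{stu}
\end{align}
Here $\Pi$ projects orthogonally to $\phi$, and the graviton stress tensor is
\begin{equation}
\Theta_{\mu\nu}=\tfrac12\mathcal U g_{\mu\nu}-\partial_\mu\phi\cdot\mathsf U\,\partial_\nu\phi .
\label{theta}
\end{equation}
Since $\nabla^\mu\Theta_{\mu\nu}=-\mathcal E\cdot\partial_\nu\phi$, Eq.(\ref{stu}) says that this tensor is conserved by itself. We allow $P$ to vary inside the matter. For example, $-P$ may be the potential energy of a scalar field whose kinetic terms belong to $T_{\mu\nu}$.

Let $x$ be the unit vector that labels the angular position. The static solutions have $\phi=x$, $F=Qr^{-2}dv\wedge dr$, a constant $P>0$, and \cite{CHPZ}
\begin{align}
ds^2&=-f\,dv^2+2\,dv\,dr+r^2h_{AB}dx^Adx^B,\nonumber\\
f&=1+\kappa(r)+\frac{8\pi P}{3}r^2-\frac{2M}{r}+\frac{Q^2}{r^2},\label{static}\\
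\kappa(r)&=\frac{ar}{2}+b=\frac{c_0m^2}{2}\left(c_1r+2c_0c_2\right).\nonumber
\end{align}
Our $Q$ is twice the parameter used in \cite{DC}. The event horizon $r_+$ is the largest zero of $f$, and the entropy is $S=\pi r_+^2$. The zeros of $f$ are the solutions of $M=\mathcal M(r;Q,P)$, where
\begin{equation}
\mathcal M(r;Q,P)=\frac r2\left[1+\kappa(r)\right]+\frac{4\pi P}{3}r^3+\frac{Q^2}{2r}.
\end{equation}
For $Q\ne0$, this function has a minimum $M_{\rm ext}$ on $r>0$. If $M<M_{\rm ext}$, the curvature singularity at $r=0$ is naked.

In any spherical metric with $\phi=x$, we have $\lambda_1=\lambda_2=1/r$ and $\mathsf U=\kappa\Pi$. Thus $\kappa$ is both the graviton contribution to $f$ and, up to a negative factor, the coefficient of the kinetic term of $\phi$. For a null vector $k$, Eq.(\ref{theta}) gives
\begin{equation}
\Theta_{\mu\nu}k^\mu k^\nu=-(k^\mu\partial_\mu\phi)\cdot\mathsf U\,(k^\nu\partial_\nu\phi).
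\label{nec}
\end{equation}
This vanishes for radial rays in spherical symmetry. It is non-negative for all null vectors when
\begin{equation}
a+2b\lambda_1\le0,\qquad a+2b\lambda_2\le0 .
\label{good}
\end{equation}

\section{Matter absorption}

We first say what a finite absorption is. An \emph{absorption process} is a smooth, globally hyperbolic solution of Eqs.(\ref{ein})--(\ref{stu}) that contains two compact pieces of spherical ingoing light cones, $C$ and $\tilde C$. Near $C$, the solution is the initial black hole $(M,Q,P)$, and $C$ runs from some outer sphere to the horizon sphere $\mathcal S$ at $r=r_+$. Near $\tilde C$, the solution is (\ref{static}) with parameters $(\tilde M,\tilde Q,\tilde P)$ and metric function $\tilde f$. We do not assume that $\tilde f$ has a zero. The cones satisfy the following conditions.
\begin{enumerate}
\item[(a)] Each is achronal, and no null geodesic containing a generator of one meets the other.
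\item[(b)] The outer sphere of $C$ lies in the chronological past of $\tilde C$.
\item[(c)] The outer sphere of $\tilde C$ has radius greater than $r_+$, and no causal curve reaches it from $\mathcal S$.
\item[(d)] The cone $\tilde C$ extends inward to $r=r_+$, unless it ends earlier at a zero of $\tilde f$.
\end{enumerate}
Conditions (a)--(c) say that $\tilde C$ comes after $C$ and that its outer edge is far enough away. Condition (d) says that the final state has been established down to the old horizon radius or to a new horizon. Between the cones there is no assumption of symmetry or smallness.

Suppose that $T_{\mu\nu}$ obeys the NEC and that (\ref{good}) holds in $J^+(C)\cap J^-(\tilde C)$. The pressure drops out of $R_{\mu\nu}k^\mu k^\nu$, and the Maxwell term is non-negative. Hence $R_{\mu\nu}k^\mu k^\nu\ge0$ in this region. By the Raychaudhuri equation, the expansion of a null congruence normal to a surface cannot increase toward the future.

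We use two standard facts about globally hyperbolic spacetimes \cite{BON}. The causal future and past of a compact set are closed. If a causal curve joins a spacelike two-surface to a point, or to a second such surface, and no timelike curve does, then it is a null geodesic normal to the surfaces, with no focal point of either in its interior.

We claim that $\tilde f$ has a zero in $[r_+,\infty)$. Assume the contrary. Then $\tilde f>0$ there, and $\tilde C$ ends on a sphere $\tilde{\mathcal S}$ of radius $r_+$. The outgoing expansion of a sphere of $\tilde C$ is $\tilde f/r>0$, while both null expansions of $\mathcal S$ are non-positive.

The first step is to show that $J^+(\mathcal S)$ does not meet $\tilde C$. If it did, $r$ would have a maximum $\rho$ on the compact intersection. By (c), $\rho$ is less than the outer radius. No timelike curve joins $\mathcal S$ to the sphere $r=\rho$ of $\tilde C$, since nearby points with larger $r$ could then be reached. The two spheres are therefore joined by a null geodesic $\gamma$ normal to both, with no interior focal points. By (a), $\gamma$ arrives along the outgoing normal.

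At an interior point of $\gamma$, the normal congruences of the two spheres form smooth null hypersurfaces $N$ and $\tilde N$ that are tangent to each other. The Raychaudhuri equation gives $\theta\le0$ on $N$ and $\tilde\theta>0$ on $\tilde N$. However, $\tilde N$ cannot enter the future side of $N$, because that would give a timelike curve between the spheres. On a spacelike slice through the point, the section of $\tilde N$ thus touches that of $N$ from outside. Comparing their mean curvatures gives $\tilde\theta\le\theta$, a contradiction.

The second step compares areas. Since $\tilde C\subset J^-(\tilde{\mathcal S})$, condition (b) puts the outer end of each generator of $C$ in $I^-(\tilde{\mathcal S})$. By the first step, its inner end is outside $J^-(\tilde{\mathcal S})$. Each generator therefore meets $\Gamma=C\cap\partial J^-(\tilde{\mathcal S})$, and $r>r_+$ on $\Gamma$. Every point of $\Gamma$ is joined to $\tilde{\mathcal S}$ by a normal null geodesic with no interior focal point. By (a), this geodesic is outgoing, is transverse to $C$, and crosses the interior of $C$ only once.

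Let $\Omega\subset S^2$ be the set of angular positions at which these geodesics reach $\tilde{\mathcal S}$. Let $\Psi:\Omega\to S^2$ give the angular positions at which they cross $C$. The map $\Psi$ is onto, and by transversality it is locally the restriction of a smooth map. The expansion of the geodesics is positive at $\tilde{\mathcal S}$ and hence at all earlier times, so their area element at $\Gamma$ is no larger than at $\tilde{\mathcal S}$. The metric induced on $C$ is $r^2h_{AB}dx^Adx^B$. Therefore $r^2|\det d\Psi|\le r_+^2$, and the area formula gives
\begin{equation}
4\pi\le\int_\Omega|\det d\Psi|\le\int_\Omega\frac{r_+^2}{r^2}<4\pi .
\end{equation}
This contradiction proves the claim.

If the process is spherically symmetric with $\phi=x$, all the geodesics used above are radial. Then (\ref{nec}) vanishes along them and (\ref{good}) is not needed. We have obtained the following result.

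\medskip
\noindent\textbf{Result 1.} \emph{Let the matter in an absorption process obey the NEC. Suppose that (\ref{good}) holds in $J^+(C)\cap J^-(\tilde C)$, as it always does for $c_1,c_2\le0$, or that the process is spherically symmetric with $\phi=x$. Then the final state is a black hole and $\tilde r_+\ge r_+$.}

\section{Graviton wave absorption}

We now take a black hole with $\kappa(r_+)>0$. Choose $0<r_1<r_+<r_2$ such that $\kappa>0$ on $[r_1,r_2]$, and choose any $\tilde M<M$. The charge and the constant pressure are kept fixed. We construct a solution on $r_1\le r\le r_2$ that has mass $M$ for $v\le0$ and mass $\tilde M$ for $v\ge v_1$, where $v_1>0$ is arbitrary for now.

Once $g$, $\phi$ and a closed form $F$ are given, Eqs.(\ref{ein}) and (\ref{max}) determine $T_{\mu\nu}$ and $J^\mu$. There are thus two things to achieve: Eq.(\ref{stu}) must hold exactly, and $T_{\mu\nu}$ must obey the DEC. The Bianchi identity then gives $\nabla^\mu T_{\mu\nu}=F_{\nu\mu}J^\mu$, so the matter feels only gravity and the Lorentz force. We use two small parameters. The first, $\eta$, sets the density of the matter. The second, $\epsilon$, sets the wavelength and is chosen after $\eta$.

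\medskip
\noindent\emph{The averaged solution.} Let $w(v)$ be smooth, positive on an open interval whose closure lies in $(0,v_1)$, and zero elsewhere. Let $\sigma(v)$ be a multiple of a fixed smooth function with compact support inside $\{w>0\}$, normalized by
\begin{equation}
\int\sigma^2dv=M-\tilde M+\eta\int w^2dv .
\end{equation}
Define
\begin{align}
g_0&=-e^{2\beta}f_0\,dv^2+2e^\beta dv\,dr+r^2h_{AB}dx^Adx^B,\qquad F=\frac{Qe^\beta}{r^2}\,dv\wedge dr,\nonumber\\
\beta&=\eta^2w^4r,\qquad \mu=M+\int_0^v\left(\eta w^2-\sigma^2\right)dv'+K\eta^2w^4r,
\label{avg}
\end{align}
where $f_0$ is the function $f$ with $M$ replaced by $\mu(v,r)$, and $K$ is a constant with $2K>1+\max_{[r_1,r_2]}r\tilde f$. These are the required static solutions for $v\le0$ and $v\ge v_1$, and everywhere
\begin{equation}
f-O(\eta)\le f_0\le\tilde f+O(\eta).
\label{fb}
\end{equation}
With $\phi=x$, they satisfy $\mathcal E=0$ and $J^\mu=0$. Let $T^{(0)}_{\mu\nu}$ be the tensor given by Eq.(\ref{ein}). It violates the NEC because the mass decreases. The wave will add a term to it, and the sum will be
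\begin{equation}
8\pi\bar T_{\mu\nu}=8\pi T^{(0)}_{\mu\nu}+\frac{2\sigma^2}{r^2}\,v_\mu v_\nu,\qquad v_\mu=\partial_\mu v .
\label{Tbar}
\end{equation}

Use the future null vectors $\ell=-e^{-\beta}\partial_r$ and $n=\partial_v+\frac12e^\beta f_0\partial_r$, for which $g_0(\ell,n)=-1$. The Einstein tensor of a spherical metric gives
\begin{align}
8\pi\bar T_{nn}&=\frac{2(e^\beta\mu_{,v}+\sigma^2)}{r^2}+\frac{e^{2\beta}f_0^2\beta_{,r}}{2r}=\frac{2\eta w^2}{r^2}\left[1+O(\eta)\right],\nonumber\\
8\pi\bar T_{\ell\ell}&=\frac{2e^{-2\beta}\beta_{,r}}{r}=\frac{2\eta^2w^4}{r}\left[1+O(\eta)\right],\nonumber\\
8\pi\bar T_{\ell n}&=\frac{2\mu_{,r}}{r^2}-\frac{f_0\beta_{,r}}{r}=\frac{\eta^2w^4}{r^2}\left(2K-rf_0\right),\label{comp}\\
8\pi\bar p&=e^{-\beta}\beta_{,vr}+f_0\Big(\beta_{,rr}+\beta_{,r}^2+\frac{\beta_{,r}}{r}\Big)+\frac32f_{0,r}\beta_{,r}-\frac{\mu_{,rr}}{r}=O(\eta^2w^3),\nonumber
\end{align}
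where $\bar p$ is the tangential pressure. Where $w>0$, a radial boost makes $\bar T_{nn}$ and $\bar T_{\ell\ell}$ equal to their geometric mean $t$, with $8\pi t=2(\eta/r)^{3/2}w^3[1+O(\eta)]$. In this frame the tensor is diagonal. Its energy density is $t+\bar T_{\ell n}$ and its radial pressure is $t-\bar T_{\ell n}$. For small $\eta$ we have $\bar T_{\ell n}>0$ and $t>|\bar p|$, so the energy density strictly exceeds the modulus of each pressure. Where $w=0$, the tensor vanishes. We fix such an $\eta$.

\medskip
\noindent\emph{The wave.} Put $\tau=v/\epsilon$. From now on, $O(\epsilon^k)$ denotes a field of the form $\epsilon^kH(\epsilon,\tau,v,r,x)$, where $H$ is smooth, including at $\epsilon=0$, and $2\pi$-periodic in $\tau$. A dot is the derivative with respect to $\tau$, and $\langle\cdot\rangle$ is the average over $\tau$. A derivative along $v$ lowers the order by one, while the other derivatives preserve it. We take
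\begin{equation}
\phi=\frac{x+\epsilon s+\epsilon^2s_2}{|x+\epsilon s+\epsilon^2s_2|},\qquad s=\frac{\sqrt2\,\sigma(v)}{r\sqrt{\kappa(r)}}\sum_{j=1}^3\frac{\sin j\tau}{j}\,e_j\times x,
\label{wave}
\end{equation}
where the $e_j$ form an orthonormal basis of $\mathbb R^3$, and $s_2\perp x$ is fixed below. Since $\sum_j|e_j\times x|^2=2$, the average
\begin{equation}
\kappa\langle|\dot s|^2\rangle=\frac{2\sigma^2}{r^2}
\label{flux}
\end{equation}
does not depend on the angles. This is the reason for using three frequencies. The hypothesis $\kappa>0$ makes the amplitude in (\ref{wave}) real.

We perturb the inverse metric as $g_1^{\mu\nu}=g_0^{\mu\nu}-\epsilon^2q^{\mu\nu}$, with indices moved by $g_0$ and
\begin{align}
q_{\mu\nu}dx^\mu dx^\nu&=\psi\,r^2h_{AB}dx^Adx^B+2e^\beta y_A\,dr\,dx^A,\nonumber\\
\ddot\psi&=\kappa\left(|\dot s|^2-\langle|\dot s|^2\rangle\right),\qquad \ddot y_A=-2\kappa\,\dot s\cdot\partial_Ax .
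\label{q}
\end{align}
The right-hand sides in the second line are even in $\tau$ and have zero average. We choose the periodic solutions with zero average, which are also even. Note that $g_1^{vv}=0$.

Because $dv$ is null and orthogonal to the spheres, $\mathsf X=r^{-2}\Pi+O(\epsilon)$ and $\mathsf U=\kappa\Pi+O(\epsilon)$, although $\partial_v\phi=\dot s+O(\epsilon)$ is not small. The current $j^\mu=\mathsf Ug_1^{\mu\nu}\partial_\nu\phi$ has the components
\begin{align}
j^v&=\epsilon\kappa e^{-\beta}\partial_rs+O(\epsilon^2),\qquad j^r=\kappa e^{-\beta}\dot s+O(\epsilon),\nonumber\\
j^A&=\kappa r^{-2}h^{AB}\partial_Bx+O(\epsilon).
\end{align}
The volume density is $e^\beta r^2\sqrt h\,[1+O(\epsilon^2)]$. The Laplacian of $x$ on the sphere is $-2x$, which the projection removes. We are left with
\begin{align}
\mathcal E&=\mathcal D\dot s+O(\epsilon),\nonumber\\
\mathcal D\xi&\equiv\frac{r^2\kappa\,\partial_r\xi+\partial_r(r^2\kappa\,\xi)}{e^\beta r^2}=\frac{2\sqrt\kappa}{e^\beta r}\,\partial_r\!\left(r\sqrt\kappa\,\xi\right).
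\end{align}
The radial dependence in (\ref{wave}) gives $\mathcal D\dot s=0$.

For $s_2=0$, write $\mathcal E=\epsilon\mathcal E_1+O(\epsilon^2)$, where $\mathcal E_1\perp x$ is independent of $\epsilon$. Since $s$ is odd and $q$ is even in $\tau$, both $\phi$ and $g_1$ are invariant under $(\epsilon,\tau)\to(-\epsilon,-\tau)$. So is the operator $\partial_v+\epsilon^{-1}\partial_\tau$ that represents the full derivative along $v$. Hence $\mathcal E$ is invariant, which means that $\mathcal E_1$ is odd in $\tau$ and $\langle\mathcal E_1\rangle=0$.

Including $s_2$ changes $\mathsf X$, $\mathsf U$, $\Pi$ and $j^A$ only by $O(\epsilon^2)$. It changes $j^v$ by $\epsilon^2\kappa e^{-\beta}\partial_rs_2+O(\epsilon^3)$ and $j^r$ by $\epsilon\kappa e^{-\beta}\dot s_2+O(\epsilon^2)$. Therefore $\mathcal E=\epsilon(\mathcal E_1+\mathcal D\dot s_2)+O(\epsilon^2)$. We set
\begin{equation}
\dot s_2=-\frac{1}{2r\sqrt\kappa}\int_{r_1}^r\frac{e^\beta r'}{\sqrt\kappa}\,\mathcal E_1\,dr',\qquad\langle s_2\rangle=0 .
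\end{equation}
This has a periodic solution because $\langle\mathcal E_1\rangle=0$. With this choice, $\mathcal E=O(\epsilon^2)$.

\medskip
\noindent\emph{Removal of the error.} For small $\epsilon$, the map $x\mapsto\phi$ is a diffeomorphism of each sphere, so $(v,r,\phi)$ are coordinates. Let $L$ be the derivative along $r$ at fixed $v$ and $\phi$. Then $L\phi=0$, $Lv=0$ and $L=\partial_r+O(\epsilon)$. In this step, indices are moved by $g_1$.

For an $\mathbb R^3$-valued function $z\perp\phi$, define
\begin{equation}
Y^\mu=\left(\mathsf X^{-1}\mathsf U^{-1}z\right)\cdot\nabla^\mu\phi .
\end{equation}
The inverses exist since $\kappa\ne0$. This vector satisfies $Y^\mu\partial_\mu\phi=\mathsf U^{-1}z$ and $Y_\mu L^\mu=0$. Our final metric is
\begin{equation}
g^{\mu\nu}=\left(\delta^\mu_\alpha+L^\mu Y_\alpha\right)\left(\delta^\nu_\gamma+L^\nu Y_\gamma\right)g_1^{\alpha\gamma}.
\label{final}
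\end{equation}
Each matrix in parentheses has determinant $1+Y_\mu L^\mu=1$, so the volume element is unchanged. Since $L\phi=0$ and $Lv=0$, the matrices $\mathsf X$ and $\mathsf U$ are unchanged and $g^{vv}=0$. The current becomes exactly $j^\mu+L^\mu z$. Also, $Lz$ is orthogonal to $\phi$. Equation (\ref{stu}) for the metric $g$ is therefore the linear ordinary differential equation
\begin{equation}
\mathcal E+Lz+(\nabla_\mu L^\mu)\,z=0,
\end{equation}
where $\mathcal E$ is the error computed with $g_1$. If $\varrho$ is the volume density in the coordinates $(v,r,\phi)$, a solution is
\begin{equation}
z=-\frac1\varrho\int_{r_1}^r\varrho\,\mathcal E\,dr',
\end{equation}
with $v$ and $\phi$ held fixed in the integral. It is orthogonal to $\phi$. The change of angular coordinates is smooth in $(\epsilon,\tau,v,r)$ and periodic in $\tau$, so $z$ and $Y$ are $O(\epsilon^2)$. The pair $(g,\phi)$ now satisfies Eq.(\ref{stu}) exactly. All the integrations were performed at fixed $v$, so $g=g_0$ and $\phi=x$ for $v$ outside the support of $\sigma$.

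\medskip
\noindent\emph{The matter.} Since $L_\mu=e^\beta v_\mu+O(\epsilon)$, we have
\begin{equation}
g_{\mu\nu}=g_{0\mu\nu}+\epsilon^2k_{\mu\nu}+O(\epsilon^3),\qquad k_{\mu\nu}=q_{\mu\nu}+2v_{(\mu}\omega_{\nu)},
\end{equation}
where $\omega_\nu$ is the value of $-e^\beta Y_\nu/\epsilon^2$ at $\epsilon=0$. Only terms with two derivatives in $\tau$ change the Ricci tensor at order one. As $v_\mu$ is null, the principal part of the linearized Ricci tensor gives
\begin{equation}
R_{\mu\nu}[g]-R_{\mu\nu}[g_0]=v_{(\mu}\ddot k_{\nu)\alpha}v^\alpha-\tfrac12v_\mu v_\nu\ddot k^\alpha{}_\alpha+O(\epsilon).
\end{equation}
The contributions of $\omega$ cancel in this expression. For $q$ we have $q_{\nu\alpha}v^\alpha=y_\nu$ and $q^\alpha{}_\alpha=2\psi$, and the result is traceless. Thus
\begin{equation}
G_{\mu\nu}[g]=G_{\mu\nu}[g_0]+v_{(\mu}\ddot y_{\nu)}-\ddot\psi\,v_\mu v_\nu+O(\epsilon).
\end{equation}
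On the other hand, $\partial_\mu\phi=\partial_\mu x+v_\mu\dot s+O(\epsilon)$ gives
\begin{equation}
\Theta_{\mu\nu}[g,\phi]=\Theta_{\mu\nu}[g_0,x]-\kappa|\dot s|^2v_\mu v_\nu-2\kappa\,v_{(\mu}\,\dot s\cdot\partial_{\nu)}x+O(\epsilon).
\end{equation}
We keep the closed form $F$ of (\ref{avg}). Its stress tensor changes by $O(\epsilon^2)$ and its divergence by $O(\epsilon)$. When these expressions are inserted in Eq.(\ref{ein}), the oscillating terms cancel by (\ref{q}). Using (\ref{flux}) and (\ref{Tbar}), we find
\begin{equation}
T_{\mu\nu}=\bar T_{\mu\nu}+O(\epsilon),\qquad J^\mu=O(\epsilon),
\label{res}
\end{equation}
and both remainders vanish outside the support of $\sigma$.

The set $\mathrm{supp}\,\sigma\times[r_1,r_2]\times S^2$ is compact, and $w>0$ on it. There $\bar T_{\mu\nu}$ is strictly positive on every pair of nonzero future causal vectors. This property is stable under small uniform changes of the tensor and the metric. Hence $T_{\mu\nu}$ obeys the DEC everywhere for small $\epsilon$. Its components are $O(\eta)+O(\epsilon)$, and the ratio of the current to the energy density tends to zero with $\epsilon$.

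\medskip
\noindent\emph{Causal structure.} It remains to check that this is an absorption process. Fix $R\in(r_+,r_2)$ and a positive constant $c$ with $2c>1+\max_{[r_1,r_2]}\tilde f$. By (\ref{fb}), $u=cv-r$ has a timelike gradient for small $\eta$ and $\epsilon$. Both $u$ and $v$ are non-decreasing along future causal curves. Therefore any open coordinate rectangle in $(u,v)$ with closure in $r_1<r<r_2$ is globally hyperbolic.

The constant $c$ does not depend on $v_1$, so we may choose $v_1$ at the start to satisfy
\begin{equation}
(c+1)v_1<\min\{r_+-r_1,\;R-r_+,\;r_2-R\}.
\label{thin}
\end{equation}
One such rectangle then contains the cones $C$ and $\tilde C$ given by $r_+\le r\le R$ at $v=0$ and $v=v_1$. Condition (a) holds because $v$ is a null coordinate. Condition (b) holds because the lines $r=R$ at fixed $x$ are timelike, by (\ref{fb}). Signals from $\mathcal S$ reach at most $r=r_++cv_1<R$ on $\tilde C$, which gives (c). Condition (d) is immediate.

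\medskip
\noindent\textbf{Result 2.} \emph{Let $\kappa>0$ on an interval $[r_1,r_2]$ that contains $r_+$ in its interior. For every $\tilde M<M$ there is a smooth exact solution on this interval that is an absorption process from $(M,Q,P)$ to $(\tilde M,Q,P)$. Its matter obeys the DEC. The stress tensor of the matter and its ratio of current to energy density can be made as small as desired.}

\section{Thermodynamics and finite absorptions}

When the final state is a black hole, subtracting $M=\mathcal M(r_+;Q,P)$ from $\tilde M=\mathcal M(\tilde r_+;\tilde Q,\tilde P)$ gives the finite first law
\begin{equation}
\tilde M-M=\int_S^{\tilde S}T\,dS+\frac{\tilde Q^2-Q^2}{2r_+}+V(\tilde P-P),\qquad V=\frac{4\pi r_+^3}{3}.
\end{equation}
Here $T=\partial_r\mathcal M/2\pi r$ is evaluated at $\tilde Q$ and $\tilde P$. This is an identity. The dynamical information is in Result 1, which gives
\begin{equation}
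\tilde S\ge S,\qquad \tilde M\ge\min_{r\ge r_+}\mathcal M(r;\tilde Q,\tilde P).
\label{second}
\end{equation}
These inequalities include extremal black holes and finite changes of the pressure. The entropy decrease found in \cite{DC} therefore cannot occur in a spherical process obeying the NEC, for any couplings. For $c_1,c_2\le0$, it cannot occur in any absorption process obeying the NEC. This extends the conclusions of \cite{HOP,HLKY} beyond first order and beyond spherical symmetry.

Result 2 gives a violation of a different origin, at fixed pressure. We have $\tilde f=f+2(M-\tilde M)/r>0$ for all $r\ge r_+$. If the initial black hole is non-extremal and $M-\tilde M$ is small, the final horizon lies in $(r_1,r_+)$, and
\begin{equation}
\tilde S-S=-\frac{M-\tilde M}{T}+O\big((M-\tilde M)^2\big)<0 .
\end{equation}
The amplitude of the wave is of order $(M-\tilde M)^{1/2}$ when $\eta$ is small enough. Arbitrarily weak waves therefore suffice, and the effect is of second order in their amplitude. This explains why first-order tests do not detect it.

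The threshold is sharp. In our solutions $\lambda_i=1/r+O(\epsilon)$, and the interval $[r_1,r_2]$ may be as narrow as we like. Conversely, $a+2b\lambda=2\kappa(r_+)/r_+$ at $\lambda=1/r_+$. If $\kappa(r_+)<0$, condition (\ref{good}) thus holds in every process in which the $\lambda_i$ stay close to $1/r_+$ between the cones. Among such processes, the second law holds when
\begin{equation}
c_1r_++2c_0c_2<0,
\end{equation}
and it can be violated when this quantity is positive.

\section{WCCC in the extremal and non-extremal black holes}

Let $Q\ne0$, and let $r_-\le r_+$ be the smallest positive zero of $f$. Suppose that $\kappa(r_-)>0$ and $\kappa(r_+)>0$. Since $\kappa$ is affine in $r$, we can choose $r_1<r_-$ in Result 2. We also choose $\tilde M<M_{\rm ext}$, so that $\tilde f>0$ for all $r>0$. The solution is exactly static outside the strip $0<v<v_1$. We continue its initial part down to $r=0$, and its final part to all $r>0$.

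To see that the horizon is destroyed, fix $r_*\in(r_1,r_-)$. Then $f>0$ on $(0,r_*]$. By (\ref{fb}), the lines $r=r_*$ at fixed $x$ are timelike for all $v$ when $\eta$ and $\epsilon$ are small. Take any event with $v<0$. If its radius exceeds $r_*$, an ingoing radial ray leads to $r_*$. If its radius is smaller, an outgoing radial ray leads to $r_*$ within an advanced time $\int_0^{r_*}2\,dr/f<\infty$. Should this ray reach $v=0$ before passing $r_1$, we take an earlier event on the same static line. The signal then follows $r=r_*$ across the strip. For $v>v_1$, it leaves along $dr/dv=\tilde f/2>0$ and reaches the conformal boundary.

Thus every event with $v<0$ and $r>r_1$ is visible from infinity. So are all sufficiently early events with $0<r\le r_1$, with a bound on the time that is uniform as $r\to0$. These events include the former horizon, the trapped spheres of a non-extremal black hole, and points arbitrarily close to the curvature singularity. None of the signals enters the part of the strip with $r\le r_1$, where no solution was constructed.

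The process needs no source at the conformal boundary. By (\ref{thin}), a spacelike slice $u+v=\text{const}$ can cross the whole strip within $r_+<r<R$. It continues outward to infinity in the static final solution, and inward through the horizon of the initial one. On this slice, the data describe an undisturbed black hole surrounded by a shell of waves and dilute matter.

We finally show that such black holes exist whenever $a>0$ or $b>0$. For $M$ equal to or slightly above $M_{\rm ext}$, all zeros of $f$ lie close to the global minima of $\mathcal M$. These minima satisfy
\begin{equation}
r^2\left(1+b+ar+8\pi Pr^2\right)=Q^2 .
\end{equation}
If $a>0$, fix any $P>0$ and take $|Q|$ large. All positive solutions are then large, and $\kappa>0$ at each of them. If $b>0$, take $P>a^2/32\pi b$. The expression in parentheses exceeds one, so $r<|Q|$, and $\kappa>0$ at all positive solutions when $|Q|$ is small. Combining this with Result 1, we reach the main conclusion.

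\medskip
\noindent\textbf{Result 3.} \emph{The following statements are equivalent.}
\begin{enumerate}
\item[(i)] $c_1\le0$ \emph{and} $c_2\le0$.
\item[(ii)] \emph{For every black hole (\ref{static}), every absorption process with matter obeying the NEC ends in a black hole of no smaller entropy.}
\item[(iii)] \emph{No black hole (\ref{static}) is turned into a naked singularity by an absorption process with matter obeying the DEC.}
\end{enumerate}
\emph{If $c_1\ge0$ and $c_2\ge0$, not both zero, every charged black hole can be turned into a naked singularity, however far it is from extremality.}

\medskip
Indeed, Result 1 shows that (i) implies (ii). Statement (ii) implies (iii) because the DEC implies the NEC. The examples above show that (iii) fails when (i) does. The last assertion follows because $\kappa(r)$ is then positive for all $r>0$.

\section{Discussion and Conclusion}

We tested the second law and the WCCC for the charged anti-de Sitter black holes of massive gravity with finite, fully backreacting processes. For $c_1,c_2\le0$, the conclusion of \cite{DC} that the horizon survives holds without the test-particle approximation, and the entropy does not decrease in the extended phase space. For all other couplings, that conclusion does not extend to general processes, and some black holes can be destroyed.

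The mechanism is that the St\"uckelberg waves are ghosts where $\kappa>0$. They carry the negative energy flux $-\kappa|\dot s|^2/8\pi$ into the black hole. They are absent in spherical symmetry, so neither the static metric function nor a spherical shell reveals their effect. Positive couplings are used in thermodynamic studies of this model, including examples in \cite{HLKY}. In that range, the entropy can be lowered by a classical process.

The results have the usual scope of a Gedanken experiment. Result 1 assumes a regular process that ends in the static family, so it does not prove the full conjecture for arbitrary initial data. In Result 2, as in \cite{SW}, the matter is characterized by its stress tensor, its current and an energy condition, and no particular Lagrangian is assigned to it. We have not shown that the matter can be removed entirely, or that the solutions are stable. For couplings of opposite signs, we have also not decided whether an individual black hole with $\kappa(r_+)\le0$ can be destroyed by a large deformation of the St\"uckelberg field. The criterion in Result 3 does not depend on this last question.

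\end{document}
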